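\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Sharp bounds on mixing from forward\\ Finite-Size Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Floaters measure separation forward in time, whereas tracer mixing is set by
separation backward in time. We prove an inequality between the forward and
backward Finite-Size Lyapunov Exponents (FSLEs) of the same pair of particles.
It holds at finite initial and final separations $\delta_0$ and $\delta_f$, for
any incompressible or weakly compressible flow, and over any region and season.
If the backward threshold is $A\delta_f$, the largest asymmetry that a fixed
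fraction of pairs can show is of order $(\delta_f/\delta_0)^{2/k}$, with
$k=\lfloor(A+1)/2\rfloor$. It falls to order $\ln(\delta_f/\delta_0)$ when $A$
is logarithmically large. Smooth periodic flows attain these orders. As a
consequence, a large-scale tracer needs a time at least of order $1/M_+$ to
reach the scale $\delta_0$, where $M_+$ is the mean forward FSLE, and this order
is optimal. We also find the optimal power laws relating $M_+$ to the two-sided
mixing measure $M_\pm$ of d'Ovidio et al.
\end{abstract}

\section*{Introduction}

How fast the ocean brings distant waters into contact matters for the dilution
of pollutants and for the patchiness of heat, salt and plankton. The question
concerns the past of a fluid parcel: a tracer varies across a small parcel when
the particles in it have come from far apart \cite{durbin}. A floater experiment
shows only the future of the parcel. Using floaters to measure mixing therefore
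requires a link between the two directions of time.

The usual diagnostic is the Finite-Size Lyapunov Exponent (FSLE)
\cite{aurell,cencini}. D'Ovidio, Fern\'andez, Hern\'andez-Garc\'{\i}a and
L\'opez \cite{dovidio} computed the forward and backward exponents $\lambda_+$
and $\lambda_-$ in a model of the Mediterranean, and proposed the mixing measure
$M_\pm=\langle\sqrt{\lambda_+\lambda_-}\rangle$. They argued from approximate
incompressibility that the observable quantity $M_+=\av{\lambda_+}$ should serve
equally well. They confirmed this in their simulation and used $M_+$ to compare
regions and seasons.

Later theory has not settled how far this argument goes. Haller and Sapsis
\cite{sapsis} and Karrasch \cite{karrasch} proved an exact forward--backward
duality for finite-\emph{time} exponents. It concerns the linearized flow, and
compares the two ends of a trajectory. Karrasch and Haller \cite{kh} related
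certain FSLE ridges to finite-time ridges through the limit of vanishing initial
separation. Meunier and LaCasce \cite{meunier} expressed the FSLE as a
conditional average of growth rates. At finite separation, turbulent dispersion
is known to be asymmetric in time \cite{sawford}, and the exact results on this
asymmetry concern short times \cite{jucha,drivas}. Rigorous limits on mixing
rates use norms of the velocity gradient \cite{crippa} or asymptotic Lyapunov
exponents \cite{brue}, neither of which is observed by floaters at a finite
distance.

Here we prove an inequality between forward and backward separation times that
needs no linearization, no stationarity and no bound on the strain rate
(Theorem~\ref{t:main}). We show that its dependence on the ratio of scales is
optimal (Theorem~\ref{t:sharp}). From it we obtain a sharp limit on tracer
mixing in terms of $M_+$ (Theorem~\ref{t:tracer}) and the sharp power laws
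between $M_+$ and $M_\pm$ (Theorem~\ref{t:means}). To our knowledge these are
the first such bounds at finite separation.

Two of our tools have counterparts in discrete mathematics. The growth of balls
in Lemma~\ref{l:main} is a continuum relative of the arguments that bound the
size of parallel greedy graph spanners \cite{spanners}, especially that of
Popova and Tzalik \cite{popova}. The extremal flows use the classical BCH codes
\cite{codes}.

\section*{Flows and floater releases}

The velocity ${\bf u}(x,t)$ is defined for all times on a bounded plane basin
$D$ with impermeable coast, or on a flat torus. It is Lipschitz in $x$, but the
Lipschitz constant enters only Theorem~\ref{t:means}. We write $X(t;s,x)$ for
the position at time $t$ of the particle that is at $x$ at time $s$, and $|E|$
for the area of a set $E$.

Pairs are released in a region $\Omega\subset D$ during a season $[0,W]$. The
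release time $s$ and the first position $x$ are uniformly distributed. The
partner $x'\in\Omega$ has a probability density $\kappa(x,x')$ such that
\begin{equation}
\kappa(x,x')=\kappa(x',x)\le 1/a_0,\qquad
\kappa(x,x')=0\quad\hbox{if }|x-x'|>\delta_0 .
\label{kernel}
\end{equation}
The \emph{disc rule} on a torus takes $x'$ uniform within distance $\delta_0$ of
$x$, and has $a_0=\pi\delta_0^2$. The \emph{cell rule} applies to any region
made of square grid cells of diagonal $\delta_0$. It takes $x'$ uniform in the
cell of $x$, and has $a_0=\delta_0^2/2$. Releases at distance exactly $\delta_0$
are treated in Proposition~\ref{p:circle}. Probabilities and averages over
releases are written $\Prob$ and $\av{\cdot}$.

Let $\gamma$ bound $|\nabla\cdot{\bf u}|$. Let $\beta$ bound the rate at which
the water of the region is renewed, in the sense that
$|\Omega\setminus X(t;s,\Omega)|\le\beta|t-s|\,|\Omega|$ for all $s,t$. For the
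whole basin $\beta=0$. The length of the season, the open boundary and the
compressibility enter only through the rate
\begin{equation}
\sigma=1/W+\beta+2\gamma .
\end{equation}
The proof will show that $1/W$ can be dropped if the flow has period $W$, or if
it is statistically stationary and we also average over realizations. If in
addition $\Omega=D$ and $\gamma=0$, we take $\sigma=0$ and speak of the
\emph{stationary case}.

\section*{Finite Size Lyapunov Exponents (FSLEs)}

The separation times of a pair are
\begin{equation}
\tau_\pm(\delta)=\inf\{t>0:\ |X(s\pm t;s,x)-X(s\pm t;s,x')|>\delta\},
\end{equation}
with $\inf\emptyset=\infty$. Fix $\delta_f>\delta_0$, and put
$\rho=\delta_f/\delta_0$ and $N=\pi\delta_f^2/a_0$. Then $N\ge\rho^2$, with
equality for the disc rule. The exponents and their means are
\begin{equation}
\lambda_\pm=\frac{\ln\rho}{\tau_\pm(\delta_f)},\qquad
M_+=\av{\lambda_+},\quad M_-=\av{\lambda_-},\quad
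M_\pm=\big\langle\sqrt{\lambda_+\lambda_-}\big\rangle .
\end{equation}
Thus $M_+$ and $M_\pm$ are the measures of Ref.~\cite{dovidio}, computed with a
random partner and averaged over the season.

We compare the threshold $\delta_f$ in one direction of time with $A\delta_f$ in
the other. Choose $A\ge1$ and an integer $k\ge1$ with $2k-1\le A$. For real
$m\ge0$, let $f_j(m)$ be the piecewise linear interpolation of the binomial
coefficients $\binom mj$ between integer values of $m$. For $j\ge1$ this
function is convex, nondecreasing and zero at $m=0$. Moreover
\begin{equation}
f_1(m)=m,\qquad f_j(m+1)=f_j(m)+f_{j-1}(m).
\label{pascal}
\end{equation}
The constant in our bounds is
\begin{equation}
\Gamma=2m_*,\qquad m_*=\max\{m:\ f_j(m)\le j^2N\hbox{ for }1\le j\le k\}\ge1 .
\label{gamma}
\end{equation}
For $k=1$ it equals $2N$. In general $f_k(m)\ge(m-k+1)_+^k/k!$, because this
holds at the integers and the right side is convex. Hence
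\begin{equation}
\Gamma\le2(k-1)+2\,(k!\,k^2N)^{1/k}.
\label{power}
\end{equation}
If instead $k$ is the least integer with $\binom{2k}{k}>k^2N$, then $m_*<2k$ and
$k\sim\log_4N$. For the disc and cell rules we may therefore take, as
$\rho\to\infty$,
\begin{equation}
A=(2+o(1))\log_2\rho,\qquad \Gamma\le(4+o(1))\log_2\rho .
\label{logregime}
\end{equation}

\section*{Results}

\paragraph{Forward and backward separation.}
Few pairs can have come together quickly and then stay together for long.

\begin{theorem}\label{t:main}
Write $\tau_+=\tau_+(\delta_f)$ and $\tau_-=\tau_-(A\delta_f)$. For all
$J,K,H,z>0$,
\begin{align}
\Prob(\tau_-<J,\ \tau_+\ge K)&\le\Gamma J\,(1/K+\sigma),\label{joint}\\
\Prob\big(\min(\tau_+,H)\ge z\,\tau_-\big)&\le e\,\Gamma\,(1+\sigma H)/z .
\label{ratio}
\end{align}
The geometric means $T_\pm(\delta)=\exp\av{\ln\min(\tau_\pm(\delta),H)}$ satisfy
\begin{equation}
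T_+(\delta_f)\le e\,\Gamma\,(1+\sigma H)\,T_-(A\delta_f).
\label{geom}
\end{equation}
All three bounds also hold with the directions of time exchanged.
\end{theorem}

Here $H$ is the longest integration time allowed. With $A=1$, the disc rule and
$\rho$ fixed, $\Gamma$ does not depend on $\delta_0$. So in the stationary case,
if $T_+$ and $T_-$ follow power laws as $\delta_0\to0$, their exponents are
equal.

The idea is to look at the fluid that accompanies a particle for a given
duration. Its area does not depend on the direction in which that time interval
is traversed. Each pair that has just come together, and will stay together,
joins two such bodies of fluid that were disjoint. There is room for only a
limited number of these mergers.

\begin{lemma}\label{l:main}
There is a function $R:(0,\infty)\to[0,m_*]$ such that, for all $J,\ell>0$,
\begin{equation}
\Prob(\tau_-<J,\ \tau_+\ge\ell)\le2\,[R(\ell)-R(\ell+J)]+\Gamma\sigma J .
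\label{master}
\end{equation}
\end{lemma}

\begin{proof}
Consider the dynamical (Bowen) balls
\[
B_j(x,s,\ell)=\{y\in D:\ |X(t;s,y)-X(t;s,x)|\le j\delta_f
\hbox{ for all }t\in[s,s+\ell]\}.
\]
Define the \emph{rank} of $x$ by
\[
m(x,s,\ell)=\max\{m\ge0:\ a_0f_j(m)\le|B_j(x,s,\ell)|\hbox{ for }1\le j\le k\}.
\]
Since $|B_j|\le\pi j^2\delta_f^2=a_0j^2N$, the rank is at most $m_*$. Let
$R(\ell)$ be its average over $x\in\Omega$ and $s\in[0,W]$.

Fix $s,J,\ell$, and abbreviate the balls and the rank to $B_j(x)$ and $m(x)$.
Define $\tilde B_j(x)\subset B_j(x)$ and $\tilde m(x)$ in the same way, with the
longer interval $t\in[s-J,s+\ell]$. Call a pair \emph{one-sided} if $\tau_-<J$
and $\tau_+\ge\ell$. This relation is symmetric in $x$ and $x'$. Put
\[
Q(x)=\{x'\in\Omega:\ (x,x')\hbox{ is one-sided and }
\tilde m(x')\ge\tilde m(x)\},\qquad
w(x)=\int_{Q(x)}\kappa(x,x')\,dx' .
\]

\emph{Step 1: one-sided pairs raise the rank.} We claim that
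\begin{equation}
m(x)\ge\tilde m(x)+w(x).
\label{gain}
\end{equation}
Let $\mu=\tilde m(x)$ and $w=w(x)\le1$. The claim is clear if $w=0$, so let
$w>0$. The set $Q(x)$ lies in $B_1(x)\setminus\tilde B_1(x)$, and by
(\ref{kernel}) its area is at least $a_0w$. Hence $|B_1(x)|\ge a_0(\mu+w)$.

For $2\le j\le k$, choose any $x'\in Q(x)$. The triangle inequality on
$[s,s+\ell]$ gives $\tilde B_{j-1}(x')\subset B_j(x)$. The sets
$\tilde B_{j-1}(x')$ and $\tilde B_j(x)$ are disjoint. Indeed, a common point
would keep the pair within $(2j-1)\delta_f\le A\delta_f$ throughout $[s-J,s]$,
contrary to $\tau_-<J$. By (\ref{pascal}),
\[
|B_j(x)|\ge a_0[f_j(\mu)+f_{j-1}(\mu)]=a_0f_j(\mu+1)\ge a_0f_j(\mu+w).
\]
This proves (\ref{gain}). Each one-sided pair has $x'\in Q(x)$ or $x\in Q(x')$,
and $\kappa$ is symmetric. Averaging over $x$ and $s$ therefore gives
\begin{equation}
\tfrac12\,\Prob(\tau_-<J,\ \tau_+\ge\ell)\le\av{w}\le R(\ell)-\av{\tilde m}.
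\label{half}
\end{equation}

\emph{Step 2: the flow carries the rank.} Let $y=X(s-J;s,x)$. The set
$\tilde B_j(x)$ is the image of $B_j(y,s-J,\ell+J)$ under the flow over a time
$J$, whose Jacobian is at least $e^{-\gamma J}$. Convexity gives
$f_j(cm)\le cf_j(m)$ for $0\le c\le1$, so that
$\tilde m(x)\ge e^{-\gamma J}m(y,s-J,\ell+J)$. Changing variables from $x$ to
$y$,
\begin{align*}
\int_\Omega\tilde m(x)\,dx
&\ge e^{-2\gamma J}\int_{\Omega\cap X(s-J;s,\Omega)}m(y,s-J,\ell+J)\,dy\\
&\ge\int_\Omega m(y,s-J,\ell+J)\,dy-(\beta+2\gamma)J\,m_*|\Omega| .
\end{align*}
Now average over $s$. Shifting the season by $J$ changes the mean rank by at
most $m_*J/W$. It does not change it for a periodic flow or a stationary
ensemble. Thus $\av{\tilde m}\ge R(\ell+J)-m_*\sigma J$, and (\ref{half}) gives
(\ref{master}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The left side of (\ref{master}) is nonincreasing in $\ell$, and
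\[
\int_0^K[R(\ell)-R(\ell+J)]\,d\ell=\int_0^JR\,d\ell-\int_K^{K+J}R\,d\ell
\le m_*J .
\]
Averaging (\ref{master}) over $0<\ell<K$ gives (\ref{joint}).

Next put $J=\epsilon\ell$ in (\ref{master}), with $\epsilon>0$, and integrate
against $d\ell/\ell$ over $(\ell_0,H)$. The terms in $R$ again cancel except
near the ends:
\[
\int_{\ell_0}^H[R(\ell)-R((1+\epsilon)\ell)]\frac{d\ell}{\ell}
=\int_{\ell_0}^{(1+\epsilon)\ell_0}R\,\frac{d\ell}{\ell}
-\int_H^{(1+\epsilon)H}R\,\frac{d\ell}{\ell}\le m_*\epsilon .
\]
On the left side, a pair contributes for
$\tau_-/\epsilon<\ell\le\min(\tau_+,H)$. Letting $\ell_0\to0$ we obtain, with
$\ln_+=\max(\ln,0)$,
\begin{equation}
\av{\ln_+\frac{\epsilon\min(\tau_+,H)}{\tau_-}}\le\epsilon\,\Gamma(1+\sigma H).
\label{logbound}
\end{equation}
For $\epsilon=e/z$ the logarithm is at least $1$ on the event in (\ref{ratio}),
which proves that bound. For $\epsilon\le1$, replacing $\tau_-$ by
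$\min(\tau_-,H)$ does not change the left side of (\ref{logbound}). The choice
$1/\epsilon=\Gamma(1+\sigma H)$ then gives (\ref{geom}). Finally, the hypotheses
are invariant under time reversal.
\end{proof}

\paragraph{The largest possible asymmetry.}
The orders in (\ref{power}) and (\ref{logregime}) cannot be lowered.

\begin{theorem}\label{t:sharp}
Use the disc rule. In each of the following cases there is a smooth,
time-periodic, incompressible flow on a torus with
\[
\Prob\big(\tau_-(A\delta_f)<1,\ \tau_+(\delta_f)\ge K\big)>1/3 .
\]
\begin{enumerate}
\item[(a)] $A\ge1$ is fixed, $\rho$ is large, and $K=c_A\,\rho^{2/k}$, where
$k=\lfloor(A+1)/2\rfloor$ and $c_A>0$ depends only on $A$.
\item[(b)] $A\ge1$ is arbitrary, $\rho>160$, and $K=2\log_2(\rho/160)$.
\end{enumerate}
\end{theorem}

The best constant in (\ref{joint}) is thus of order $\rho^2$ for $1\le A<3$, of
order $\rho$ for $3\le A<5$, of order $\rho^{2/3}$ for $5\le A<7$, and so on. It
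is never of smaller order than $\ln\rho$.

\begin{proof}
Tile a torus of side $\Lambda$ with square boxes of side $b\le\delta_f/4$. Let
$G=\F_2^{2p+1}$ be the group of binary words of length $2p+1$. In the rest
configuration, cut each box into equal horizontal strips, one for each word, in
the same order in all boxes. Each particle keeps its box and its word as
permanent labels. We use two moves, both of which start and end in the rest
configuration.

A \emph{shear} with profile $\varphi$ displaces the strips with word $g$
horizontally by $\alpha(t)\varphi(g)$, where $\alpha$ goes smoothly from $0$ to
$1$ and back.

A \emph{shuffle} along a word $g_*\ne0$ divides each box into $4^p$ square
cells, one for each couple $\{g,g+g_*\}$. It rearranges the box so that each
cell contains its two words in thin alternating stripes. It holds this state for
a while and then undoes it.

Smooth incompressible flows perform these moves exactly, except on a set of
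particles of arbitrarily small area. For a shear, smooth the profile in thin
layers at the edges of the strips. A shuffle is a permutation of the squares of
a fine grid in the box, and hence a product of exchanges of adjacent squares. To
exchange two squares, fill almost all of their union with nested, centrally
symmetric streamlines. Take the enclosed area as stream function, with a cutoff
near the centre and the rim. Outside the cutoff zones all streamlines have the
same period, and half a period makes the exchange. Such approximations are
standard \cite{brenier}. No particle leaves its box during a shuffle. Since each
floater is uniformly distributed, the exceptional particles change probabilities
by as little as we please.

Suppose now that $g_1,\dots,g_n\in G$, that no nonempty set of at most $q$ of
these words sums to zero, and that
\begin{equation}
q(\delta_f-2b)-b>A\delta_f,\qquad 20\cdot2^p\delta_0\le b,\qquad
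\Lambda>2(q+1)\delta_f .
\label{conditions}
\end{equation}
Let $d_i(g,h)$ be the least number of words $g_j$, $j\ne i$, whose sum is $g+h$,
or $\infty$ if there is no such sum. The flow has period $n$ and consists of $n$
steps of unit duration. Step $i$ begins with one shear for each $h\in G$, with
profile
\[
\varphi_{i,h}(g)=(\delta_f-2b)\min\{d_i(g,h),q\}.
\]
It ends with the shuffle along $g_i$, held for a time $9/10$.

Consider a pair released during this hold. Its floaters are in different cells
with probability at most $2\delta_02^p/b\le1/10$. They are in stripes of
opposite parity with a probability that tends to $1/2$ as the stripes are made
thinner. Call the pair \emph{good} if its floaters share a box and have words
$h$ and $h+g_i$ for some $h$. Since
$\frac9{10}(\frac12-\frac1{10})=0.36$, we can arrange that more than a third of
all releases are good.

Earlier in step $i$, the shear $\varphi_{i,h}$ held a good pair at a distance of
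at least $q(\delta_f-2b)-b$, because $d_i(h+g_i,h)\ge q$. Hence
$\tau_-(A\delta_f)<1$. In each step $j\ne i$ we have $d_j(h,h+g_i)=1$, so every
shear displaces the two floaters by amounts that differ by at most
$\delta_f-2b$. Their distance stays below $\sqrt2\,b+\delta_f-2b<\delta_f$. The
shuffles keep them in one box. Hence $\tau_+(\delta_f)\ge n-1$.

For (a), take $q=2k+1>A$ and $b=(q-A)\delta_f/(2q+2)$. Let $n$ be the largest
power of $4$ with $20\,n^{k/2}\delta_0\le b$. Identify $G$ with
$\F_2\times\F_n^k$, where $\F_n$ is the field with $n$ elements, so that
$2^p=n^{k/2}$. Use the words of the extended BCH parity check,
\[
g_\zeta=(1,\zeta,\zeta^3,\dots,\zeta^{2k-1}),\qquad\zeta\in\F_n .
\]
Suppose that a nonempty set $Z$ of at most $2k+1$ values of $\zeta$ gives zero
sum. Then $\sum_Z\zeta^j=0$ for $j=0$ and for odd $j<2k$. Squaring extends this
to all $j\le2k$, which contradicts the invertibility of the Vandermonde matrix
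of $Z$. So all the assumptions hold when $\Lambda$ is large, and
$n\ge\frac14(b/20\delta_0)^{2/k}$.

For (b), let the $g_i$ be the $n=2p+1$ basis vectors of $G$, with
$b=\delta_f/4$ and $q>2A+1$. Take the largest $p$ with $2^p\le\rho/80$. Then
$n-1\ge2\log_2(\rho/160)$.
\end{proof}

\paragraph{Tracer mixing.}
Lay down a passive tracer at time $s-J$ with a profile $\theta_0$ taking values
in $[0,1]$. Let $\omega(r)$ be the largest difference of $\theta_0$ between
points at distance at most $r$. We measure the contrast that stirring has
produced below the scale $\delta_0$ by
\[
S(J)=\av{[\theta(x,s)-\theta(x',s)]^2}.
\]
For the cell rule, $S/2$ is the tracer variance lost by averaging over the grid
cells.

\begin{theorem}\label{t:tracer}
For every flow and every profile,
\begin{equation}
S(J)\le\omega(A\delta_f)^2+2\Big(\frac{\Gamma}{\ln\rho}\,M_+J\Big)^{1/2}
+\Gamma\sigma J .
\label{tracer}
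\end{equation}
In the stationary case, with the choice (\ref{logregime}) and $\rho$ large, this
gives
\begin{equation}
S(J)\le\omega(A\delta_f)^2+5\sqrt{M_+J}.
\label{tracer2}
\end{equation}
Conversely, for the disc rule and $\rho\to\infty$, there are smooth periodic
incompressible flows, profiles and times $J$ with $\omega(A\delta_f)\to0$,
$M_+J<0.7$ and $S(J)>0.07$.
\end{theorem}

A tracer that varies on scales much larger than $\delta_f\ln\rho$ thus needs a
time at least of order $1/M_+$ to develop a finite contrast below $\delta_0$.
One might have expected the longer time $\ln\rho/M_+$ that floaters take to
separate. The last statement shows that this expectation is false in general.

\begin{proof}
If $\tau_-(A\delta_f)\ge J$, the two tracer values differ by at most
$\omega(A\delta_f)$. Otherwise they differ by at most $1$. Markov's inequality
gives $\Prob(\tau_+(\delta_f)<K)\le KM_+/\ln\rho$. Adding (\ref{joint}) and
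minimizing over $K$,
\begin{equation}
\Prob\big(\tau_-(A\delta_f)<J\big)\le2(\Gamma M_+J/\ln\rho)^{1/2}
+\Gamma\sigma J .
\label{marginal}
\end{equation}
This proves (\ref{tracer}). Then (\ref{tracer2}) follows from
$2(4/\ln2)^{1/2}<5$.

For the converse we use the moves above, with $b=\delta_f/4$,
$\Lambda\sim\delta_f\ln^2\rho$, and $n=2p+1$ the odd integer nearest to
$\frac12\log_2\rho$. The first half of step $i$ is a single shear, whose profile
is $\Lambda/2$ times the $i$th digit of the word. It is held at full amplitude
during the part $[0.1,0.4]$ of the step, and its speed is $O(\Lambda)$. The
second half is the shuffle along the $i$th basis vector. We make the time spent
rearranging, and the fraction of exceptional particles, smaller than
$\rho^{-1/2}$.

Take $J=1/2$ and $\theta_0=\frac12[1+\cos(2\pi x_1/\Lambda)]$, so that
$\omega(A\delta_f)\le\pi A\delta_f/\Lambda\to0$. A fraction $\frac12-o(1)$ of
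the pairs released in the part $[0.6,0.9]$ of a step are good. At time $s-J$ the
abscissae of such a pair were within $b$ of $\xi$ and $\xi+\Lambda/2$, where
$\xi$ is the abscissa of their box. Their tracer values differ by
$|\cos(2\pi\xi/\Lambda)|+o(1)$. All boxes behave alike, so
$S\ge0.3\cdot\frac12\cdot\frac12-o(1)>0.07$.

It remains to bound $M_+$. The strips have height of order $\delta_0\rho^{1/2}$,
and the cells are larger. So, outside an event of probability $O(\rho^{-1/2})$,
a pair released in step $i$ shares a box and has words that differ at most in
digit $i$. Such a pair has $\tau_+(\delta_f)\ge n-1$. For the other pairs, note
that an interval of length $t<1/2$ meets at most one shuffle. During it the
separation stays below $\delta_0+2\sqrt2\,b+O(\Lambda t)$. As
$2\sqrt2\,b<0.71\,\delta_f$, every pair has $1/\tau_+=O(\ln^2\rho)$. Therefore
\[
M_+\le\frac{\ln\rho}{n-1}+O(\rho^{-1/2}\ln^3\rho)\longrightarrow2\ln2<1.4 .
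\qedhere
\]
\end{proof}

\paragraph{The measures $M_+$ and $M_\pm$.}
We now use the same threshold $\delta_f$ in both directions, as in
Ref.~\cite{dovidio}. Each of the two measures controls the other, but not
linearly.

\begin{theorem}\label{t:means}
In the stationary case, let $L$ be the Lipschitz constant of the velocity and
let $\Gamma=2N$. Then
\begin{equation}
M_-\le4(\Gamma LM_+)^{1/2},\qquad
\frac{(M_+/2)^{3/2}}{(e\Gamma L)^{1/2}}\le M_\pm\le2(\Gamma L)^{1/4}M_+^{3/4}.
\label{means}
\end{equation}
For the disc rule and each $\rho\ge50$, the exponents $1/2$, $3/2$ and $3/4$ of
$M_+$ are optimal as $M_+/L\to0$.
\end{theorem}

\begin{proof}
Every separation time is at least $t_0=\ln\rho/L$, so $\lambda_\pm\le L$ and
\[
M_-=\ln\rho\int_{t_0}^\infty\Prob(\tau_-<J)\,J^{-2}\,dJ .
\]
Inserting (\ref{marginal}) with $A=1$ gives the first inequality. The upper
bound on $M_\pm$ follows from $M_\pm^2\le M_+M_-$.

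For the lower bound, apply (\ref{ratio}) with time reversed and let
$H\to\infty$. The event that $\lambda_+>0$ and $\lambda_+\ge z\lambda_-$ has
probability at most $e\Gamma/z$. Outside it,
$\lambda_+\le(z\lambda_+\lambda_-)^{1/2}$. Hence
$M_+\le z^{1/2}M_\pm+e\Gamma L/z$ for all $z>0$. Balancing the two terms gives
$M_+\le2(e\Gamma L)^{1/3}M_\pm^{2/3}$.

For optimality, take a torus whose side $\Lambda$ is a large multiple of
$\delta_f$, and a flow of period $K>3$. The displacement of the particle with
rest position $(x_1,x_2)$ is
\begin{align*}
\Delta x_1&=\alpha(t)\Big(\frac\rho2-1\Big)\frac{\Lambda}{2\pi}
\sin\frac{2\pi x_2}{\Lambda}&&\hbox{for }0\le t\le1,\\
\Delta x_2&=-\alpha(t-1)\,\frac{\delta_f}{4}\sin\frac{4\pi x_1}{\delta_f}
&&\hbox{for }1\le t\le2,
\end{align*}
and is otherwise zero. As before, $\alpha$ goes from $0$ to $1$ and back. The
constant $L$ does not depend on $K$.

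A pair released outside $[1,2]$ stays within $\rho\delta_0/2=\delta_f/2$ at rest
and during the first shear. The second shear adds at most $\delta_f/2$. So both
of its exponents vanish. A pair released in $[1,2]$ stays within
$\delta_0+\delta_f/2$ until time $K$, and has $\tau_+\ge K-2$.

Now consider floaters at $(\pm\delta_0/2,0)$ at the peak of the second shear.
Their rest values of $x_2$ differ by $\frac12\delta_f\sin(2\pi/\rho)$. At the
peak of the first shear their distance along $x_1$ tends, as
$\Lambda\to\infty$, to
\[
\delta_0+\tfrac12(\tfrac\rho2-1)\,\delta_f\sin(2\pi/\rho)>1.5\,\delta_f .
\]
By continuity, a set of releases of probability $c/K$ has $\tau_-<2$ and
$\tau_+<K$, with $c>0$ independent of $K$. Together with $\lambda_-\le L$, these
facts give, up to factors independent of $K$,
\[
M_+\asymp K^{-2},\qquad M_\pm\asymp K^{-3/2},\qquad M_-\asymp K^{-1}.
\]
This attains the exponents $1/2$ and $3/4$. The time-reversed flow attains
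$3/2$.
\end{proof}

The Mediterranean study used $\delta_0=0.02^\circ$ and $\delta_f=1^\circ$, that
is, $\rho=50$. The shorter wavelength in this example is then $0.5^\circ$, or
four spacings of its model grid. Even at those scales, exact incompressibility
allows $M_\pm/M_+$ to be arbitrarily large or small. Geometric means do not have
this defect, by (\ref{geom}).

\paragraph{Releases at an exact distance.}
The density bound (\ref{kernel}) excludes the common rule $|x-x'|=\delta_0$.
That rule is covered as follows, provided the direction is random.

\begin{proposition}\label{p:circle}
Consider an incompressible flow on a torus $\Omega=D$ of side larger than
$4\delta_0$, with $x'$ uniform on the circle of radius $\delta_0$ about $x$. Let
$0<\eta<1$ and $A\ge2k+3$. After a set of releases of probability at most
$4\eta$ is removed from the events on their left sides, (\ref{joint}) and
(\ref{ratio}) hold with
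\[
\Gamma=2k+2\,[k!\,(k+2)^2\rho^2\eta^{-4}]^{1/k}.
\]
The bound (\ref{tracer}) holds with this $\Gamma$ and with $4\eta$ added on the
right.
\end{proposition}

\begin{proof}
Fix $s$. For a function $Y$ of the partner of $x$, call
$\sup\{\ell:\Prob(Y\ge\ell\mid x)\ge\eta\}$ its upper quantile. Then $Y$ is at
least this value with probability at least $\eta$, and exceeds it with
probability at most $\eta$. Let $U_1(x)$ be the upper quantile of
$\tau_+(x,x')$, and $U_2(x)$ that of $\min\{\tau_+(x,x'),U_1(x')\}$. By symmetry
of the release, $\Prob(\tau_+>U_2(x))\le2\eta$. Keep the pairs with
$\tau_+\le\min\{U_2(x),U_2(x')\}$. This condition is symmetric and removes
probability at most $4\eta$.

Let $\ell\le U_2(x)$. Two successive random steps of length $\delta_0$ from $x$
end in $B_2(x,s,\ell)$ with probability at least $\eta^2$. The end point has
density $1/(2\pi^2\delta_0^2|\sin\psi|)$, where $\psi$ is the angle between the
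steps. The event $|\sin\psi|<\eta^2/2$ has probability at most $\eta^2/2$.
Outside it the density is at most $1/(\pi\delta_0\eta)^2$. Hence
$|B_2(x,s,\ell)|\ge a_0$, where we now put $a_0=\pi\eta^4\delta_0^2$.

Redefine the rank to be $0$ if $|B_2|<a_0$. Otherwise let it be the largest
integer $m\ge1$ with $|B_{j+2}|\ge a_0\binom{m-1}{j}$ for $0\le j\le k$. As in
(\ref{power}), it is at most $\Gamma/2$. Suppose that $x$ has a kept one-sided
partner $x'$ with $\tilde m(x')\ge\tilde m(x)$. We claim that
$m(x)\ge\tilde m(x)+1$. If $\tilde m(x)=0$, this is the area bound just proved.
Otherwise, for $1\le j\le k$, the ball $B_{j+2}(x)$ contains
$\tilde B_{j+2}(x)$ and $\tilde B_{j+1}(x')$. These are disjoint because
$A\ge2k+3$, and Pascal's rule gives the claim. So (\ref{gain}) holds for the
kept pairs, and the remaining steps are unchanged.
\end{proof}

The choice $\eta=1/\rho$, $k=\lceil\ln\rho\rceil$ again gives $A$ and $\Gamma$
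of order $\ln\rho$.

Ref.~\cite{dovidio} uses the fastest of four partners placed on a cross. Suppose
that the cross is rotated at random. The events in (\ref{joint}) and
(\ref{ratio}) for the cross imply the same events for one of its four arms, so
the bounds are at most multiplied by four. The tracer bound is unchanged,
because taking the fastest partner can only increase $M_+$.

Some randomness is necessary. For a cross fixed along the axes and $\rho\ge48$,
repeat the construction of Theorem~\ref{t:sharp}(b) with $b=12\delta_0$. Let the
shuffle produce a checkerboard of squares of side $\delta_0$, each cut into one
strip per word. Where white squares carry $g$, let black squares carry $g+g_i$.
During the hold, all four pairs are good whenever the cross lies in one box and
avoids the exceptional particles. This covers a fraction of releases as close as
we wish to $\frac9{10}(\frac{10}{12})^2>0.6$, and there is now no restriction on
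$n$. No finite $\Gamma$ is therefore valid for a rigid cross.

\section*{Conclusions}

Approximate conservation of area is enough to tie forward to backward separation
at finite size, region by region and season by season. This gives the measure
$M_+$ of Ref.~\cite{dovidio} a meaning that does not depend on a circulation
model. Up to a constant factor, it bounds the rate at which stirring can bring a
large-scale tracer to the scale of the release, and the order of this bound is
attained. The agreement between $M_+$ and $M_\pm$ found in the Mediterranean
simulation is stronger than incompressibility guarantees. Where a guaranteed
linear comparison is wanted, the geometric mean of the separation time, with
randomized partners, provides one.

These are worst-case bounds. For $\rho=50$ and the disc rule, (\ref{gamma})
gives $\Gamma=5000$ at $A=1$, and $\Gamma<284$, $106$ and $52$ at $A=3$, $5$ and
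$9$. We have shown the orders to be optimal, but not the numerical constants,
and the extremal flows are not models of the sea. The tracer estimate is also
only an upper bound on mixing. Large Lyapunov exponents are known to be
compatible with slow mixing \cite{blumenthal}. It would be useful to know how
much $\Gamma$ decreases when the energy spectrum of the flow is prescribed.

\end{document}
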